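\documentclass[reprint, amssymb, aps, prl, nofootinbib]{revtex4-1}
\usepackage{amsmath}

\begin{document}
\title{Convergent homotopy solution of the full Dyson-Schwinger equation for lattice $\phi^4$ theory at all couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a homotopy series for the untruncated Dyson-Schwinger equation of lattice $\phi^4$ theory and prove that it converges to the exact solution, in any dimension and uniformly in the volume. Throughout the disordered phase, all connected correlation functions and the 4-point vertex converge geometrically, with a guaranteed rate proportional to $\chi^{-3/2}$ at large susceptibility $\chi$. With an order-dependent source, the same deformations also converge at the critical point and in the ordered phase. The main tool is a maximum principle for the functionally closed equation, which bounds every connected function by its tree diagrams with bold lines. We also prove that the ladder homotopy of Pfeffer and Pollet, reported to be convergent, diverges already in zero dimensions.
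\end{abstract}

\maketitle

The Dyson-Schwinger equation (DSE) is exact, but it is hard to turn it into approximations that are known to approach the right answer. Even in zero dimensions, the usual truncations can converge to wrong limits~\cite{BKK}, which has prompted several refined closures~\cite{Closures}. Pfeffer and Pollet~\cite{PP} avoided truncation altogether. They closed the hierarchy with functional derivatives and treated it with the homotopy analysis method (HAM)~\cite{Liao}. For $\phi^4$ theory in two dimensions this gave an asymptotic series, which they extrapolated up to $\chi\sim10$ with the exact propagator as input. On numerical evidence from zero dimensions, they proposed that an expansion around the ladder sum could converge up to the phase transition. Other approaches include regularized and homotopic actions~\cite{Homotopic}, two-point Pad\'e approximants~\cite{Zhu}, and reorganized series that converge on each finite lattice~\cite{Finite}. To our knowledge, none of them has a volume-independent error bound in the whole disordered phase. The linked-cluster expansion~\cite{LCE} has such a bound at small hopping~\cite{Pordt}.

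In this Letter we give a homotopy solution of the full DSE that provably converges below, at and above the transition, directly in the thermodynamic limit. It deforms the hopping and the source separately, and its only numerical input is the mean and variance of a single-site distribution. Combining a strong-field expansion with the Lee-Yang theorem is a classical way to prove analyticity in a nonzero field~\cite{StrongField}. Turning zero-free regions into algorithms is Barvinok's method, which has been applied to the Ising model in a field~\cite{Barvinok}. To reach zero field with an explicit rate we need a new estimate, and we derive it from the closed DSE itself. We begin with the zero-dimensional model, where the ladder homotopy fails, and then treat the lattice. Auxiliary estimates are proved in the Supplemental Material (SM).\\

{\it Functional closure} -- On a finite set $\Lambda\subset\mathbb{Z}^d$ let
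\begin{equation}
\begin{split}
Z[J]&=\int\! \text{d}\phi\; e^{-S[\phi]+J\cdot\phi},\\
S[\phi]&=\frac12\sum_{i,j}\phi_iK_{ij}\phi_j+\frac{\lambda}{4!}\sum_i\phi_i^4 .
\end{split}
\label{action}
\end{equation}
Here $K=k-A$, where $A$ is the nearest-neighbor adjacency matrix, $k\in\mathbb{R}$ and $\lambda>0$. Ref.~\onlinecite{PP} studies $d=2$. We write $\partial_i=\partial/\partial J_i$ and $\|J\|=\max_i|J_i|$. The derivatives of $m_i[J]=\partial_i\ln Z$ are the connected functions $G_c^{(n)}$. We set $G=G_c^{(2)}$, and the vertex $\Gamma$ is $G_c^{(4)}$ with its legs amputated. Integration by parts gives the DSE
\begin{equation}
\begin{split}
\mathcal{N}_i[m]\equiv{}&(Km)_i-J_i\\
&+\frac{\lambda}{6}\left(m_i^3+3m_i\partial_im_i+\partial_i^2m_i\right)=0,
\end{split}
\label{DSE}
\end{equation}
whose Taylor expansion in $J$ is the infinite hierarchy.

As in Ref.~\onlinecite{PP}, higher correlations can be traded for derivatives with respect to $K$. We use this twice. First, replace $A$ by $pA$. Then $\partial_pZ=\frac12\sum_{j,l}A_{jl}\partial_j\partial_lZ$, and hence
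\begin{equation}
\partial_pm_i=\sum_{j,l}A_{jl}\left(\tfrac12\partial_j\partial_lm_i+m_j\partial_lm_i\right).
\label{closep}
\end{equation}
Second, let $k$ depend on the site. Since $\langle\phi_i^3\rangle=\langle\phi_i^2\rangle m_i-2\partial m_i/\partial k_i$, Eq.~(\ref{DSE}) becomes
\begin{equation}
(Km)_i+\frac{\lambda}{6}\left(\partial_im_i+m_i^2\right)m_i-\frac{\lambda}{3}\frac{\partial m_i}{\partial k_i}=J_i .
\label{closek}
\end{equation}

{\it Vertex equation} -- For a single site, changing variables from $k$ to $G$ leads to the equation $\mathcal{L}[\Gamma]+Q[\Gamma]=0$ of Ref.~\onlinecite{PP}, with
\begin{equation}
\begin{split}
\mathcal{L}[\Gamma]&=\Gamma+\lambda+\tfrac{3\lambda}{2}G^2\Gamma,\\
Q[\Gamma]&=\tfrac{\lambda}{2}G^4\Gamma^2+\tfrac{\lambda}{3}G^3\Gamma'+\tfrac{\lambda}{6}G^5\Gamma\Gamma'
\end{split}
\end{equation}
and $\Gamma'=\text{d}\Gamma/\text{d}G$. The ladder sum solves $\mathcal{L}=0$. The homotopy that starts from it is
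\begin{equation}
(1-q)\mathcal{L}[\Phi]+qc_0\left(\mathcal{L}[\Phi]+Q[\Phi]\right)=0 .
\label{ladder}
\end{equation}

{\bf Proposition.} {\it For every $c_0\neq0$ and almost every $G>0$, the series solution of (\ref{ladder}) in $q$ has zero radius of convergence.}

{\it Proof.} Equation (\ref{ladder}) reads $\mathcal{L}+sQ=0$ with $s=c_0q/(1-q+c_0q)$. This substitution is analytically invertible at $q=0$, so it suffices to consider the series in $s$. With $y=(1+3\lambda G^2/2)^{-1}$ and $\Phi=-\lambda f$ we find
\begin{equation}
\begin{split}
f=y+s\Big[&\tfrac29(1-y)^2f^2/y+\tfrac49y(1-y)^2\partial_yf\\
&+\tfrac{4}{27}(y-1)^3f\partial_yf\Big].
\end{split}
\end{equation}
Write $f=\sum_nf_n(y)s^n$. By induction, $f_n$ is a polynomial of degree $3n+1$ that vanishes at $y=0$. Only the last term contributes to its leading coefficient $F_n$. Thus $F_0=1$ and
\begin{equation}
F_{n+1}=\frac{4}{27}\sum_{a+b=n}(3b+1)F_aF_b\geq\frac{4}{27}(n+1)F_n ,
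\end{equation}
so $F_n\geq(4/27)^nn!$. By P\'olya's theorem~\cite{Polya}, the real set on which a monic polynomial of degree $N$ has modulus at most $\delta^N$ has measure at most $4\delta$. The set of $y$ with $|f_n(y)|\leq C^n$ for all $n\geq1$ therefore has measure at most $\inf_n4(C^n/F_n)^{1/(3n+1)}=0$. A union over integers $C$ completes the proof. $\square$

The apparent convergence over 22 orders in Ref.~\onlinecite{PP} thus cannot persist for this homotopy. In (\ref{ladder}) the deformation parameter multiplies the highest derivative, which makes the perturbation singular. This suggests keeping all derivative terms in the starting equation.\\

{\it $\phi^4$ theory in $d$ dimensions} -- Let $\mathcal{N}^0$ be the operator (\ref{DSE}) with $K$ replaced by $k$. We use the two-parameter homotopy
\begin{equation}
\begin{gathered}
(1-p)\,\mathcal{N}^0[\Phi]+p\,\mathcal{N}[\Phi]=0,\qquad J_j=h(q)+\eta_j,\\
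h(q)=w-c^2/w,\qquad w=c+(1-q)H .
\end{gathered}
\label{homotopy}
\end{equation}
The parameter $p$ switches on the hopping, and $q$ switches off a strong uniform source, since $h(1)=0$. The constant $c\geq0$ controls the convergence; for $c=0$ we have $h(q)=(1-q)H$. The remaining source $\eta$ generates the correlation functions.

At $p=0$ the physical solution is $m_i^{(0)}=W'(J_i)$, where $W(J)=\ln\int\text{d}\phi\,e^{J\phi-k\phi^2/2-\lambda\phi^4/4!}$. By (\ref{closep}), the coefficients of $p^a$ obey
\begin{equation}
\begin{split}
(a+1)\,m_i^{(a+1)}=\sum_{j,l}A_{jl}\Big(&\tfrac12\partial_j\partial_lm_i^{(a)}\\
&+\sum_{n=0}^am_j^{(n)}\partial_lm_i^{(a-n)}\Big).
\end{split}
\label{recursion}
\end{equation}
Iteration gives a finite sum over rooted trees, with every derivative taken exactly. It is the linked-cluster expansion~\cite{LCE} in a source. The deformation $u_{i;a,b}[\eta]$ is the coefficient of $q^b$ in $m_i^{(a)}[h(q)+\eta]$, and the approximation of order $M$ is
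\begin{equation}
\Phi_{M,i}[\eta]=\sum_{a=0}^M\sum_{b=0}^Mu_{i;a,b}[\eta]\,q^b .
\label{partial}
\end{equation}
The single-site DSE expresses all higher derivatives of $W$ through $W'$ and $W''$. The derivatives of (\ref{partial}) at $\eta=0$ therefore need only these two numbers, evaluated at $h(0)$.

We fix $H$ by choosing any
\begin{equation}
\begin{gathered}
g\geq10^4d^2\left(|k|+16d+\sqrt\lambda\right),\\
v=\sqrt{6g/\lambda},\qquad H=gv .
\end{gathered}
\label{H}
\end{equation}
Let $\chi=\sup_{\Lambda,i}\sum_jG_{ij}$ at $J=0$. This is the infinite-volume susceptibility, which is finite all the way up to the onset of order~\cite{ABF}. When it is finite we put
\begin{equation}
t_0=\sqrt{\frac{8}{9\lambda\chi^3}},\qquad\tau=\min(t_0,H/4).
\end{equation}

{\bf Theorem 1.} {\it For all $\Lambda$, $i$, $M\geq0$ and complex $\eta$ with $\|\eta\|\leq r$,
\begin{equation}
\big|\Phi_{M,i}[\eta]-m_i[h+\eta]\big|\leq\frac{21\,vH}{r\theta}\,(1+\theta)^{-M}
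\label{main}
\end{equation}
in each of the following cases.

(i) Arbitrary couplings and $0<h\leq H/4$, with $c=0$, $q=1-h/H$, $r=h/4$ and $\theta=h/(2H)$.

(ii) $\chi<\infty$ and $h=0$, with $c=0$, $q=1$, $r=\tau^2/(32H)$ and $\theta=\tau^2/(24H^2)$.

(iii) $\chi<\infty$ and $h=0$, with any $0<c\leq\tau/4$, $q=1$, $r=c/8$ and $\theta=c/(2H)$.}

We draw the consequences before giving the proof. By (\ref{recursion}), $\Phi_{M,i}$ involves only sites within distance $M$ of $i$, so it does not depend on $\Lambda$ once $\Lambda$ contains them. Hence $m_i$ has a limit as $\Lambda\uparrow\mathbb{Z}^d$, and (\ref{main}) holds for this limit. By Cauchy's estimate, the $n$-th derivative of $\Phi_{M,i}$ at $\eta=0$, contracted with vectors of norm at most one, approximates $G_c^{(n+1)}$ with an error of at most $(n/r)^n$ times the right side of (\ref{main}).

In the disordered phase, case (ii) gives geometric convergence without any knowledge of $\chi$. Tuning $c$ as in (iii) improves the rate from $\theta\propto\chi^{-3}$ to $\theta\propto\chi^{-3/2}$. The propagator and the vertex converge at the same rate, uniformly in the momenta (SM~D). Order $M$ costs $e^{O(M)}$ arithmetic operations (SM~D). At fixed couplings the cost is therefore polynomial in the inverse error, by the argument of Ref.~\onlinecite{Rossi}.

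At the critical point and in the ordered phase we use case (i) with $h=H/\sqrt M$ and $M\geq16$. The error bound for $G_c^{(n)}$ is then a power of $M$ times $(1+1/(2\sqrt M))^{-M}$, which tends to zero. The approximations thus converge, at all couplings, to the connected functions of the infinite-volume state $h\to0^+$. This limit exists by fact (F1) below.\\

{\it Tree bound} -- We use three known facts about (\ref{action}), valid also for site-dependent $k_j$.

(F1) For real $J\geq0$, all moments are nonnegative, nondecreasing in $\Lambda$ and in each $J_j$, and nonincreasing in each $k_j$~\cite{GKS}.

(F2) $Z[J]\neq0$ if $\text{Re}\,J_j>0$ for all $j$~\cite{LY,SG}.

(F3) At $J=0$ one has $(-1)^{n-1}G_c^{(2n)}\geq0$, also for coinciding arguments~\cite{Shlosman}.

These are theorems on Ising ferromagnets. They apply here because $Z[J]/Z[0]$ is a locally uniform limit of ferromagnetic Ising generating functions in which $\phi_i$ is a positive multiple of a sum of spins~\cite{SG}.

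Let $T_i(t)$ be the formal power series defined by
\begin{equation}
T_i=\sum_jG_{ij}\Big(t_j+\frac{\lambda}{6}T_j^3\Big),
\label{tree}
\end{equation}
where $G$ is the exact propagator at $J=0$. It generates the tree diagrams with bare vertices and bold lines.

{\bf Theorem 2.} {\it Each Taylor coefficient of $m_i[J]$ at $J=0$ is bounded in modulus by the corresponding coefficient of $T_i$. If $\|J\|\leq t\leq t_0$, then}
\begin{equation}
Z[J]\neq0\quad\text{\it and}\quad|m_i[J]|\leq(3t/\lambda)^{1/3}.
\label{gap}
\end{equation}

For $G_c^{(4)}$ this is the first skeleton inequality of Brydges, Fr\"ohlich and Sokal~\cite{BFSokal}. Tree bounds of all orders are known for percolation~\cite{AN}. For the Ising model, a zero-free disk exists throughout the disordered phase~\cite{IsingGap}, and its scaling in the plane has recently been determined~\cite{BCS}. We are not aware of an earlier all-order tree bound for $\phi^4$ theory, or of the explicit radius $t_0$.

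{\it Proof.} Let the masses $\mathbf{k}=(k_j)$ range over $\Omega=[k,\infty)^\Lambda$. For vector-valued functions on $\Omega$ define
\begin{equation}
(\mathcal{D}f)_i=(Kf)_i+\frac{\lambda}{6}G_{ii}(\mathbf{k})f_i-\frac{\lambda}{3}\frac{\partial f_i}{\partial k_i},
\end{equation}
where $K$ has diagonal $\mathbf{k}$. This operator underlies the random-walk representation~\cite{BFSpencer}. Put $\mu_i(t)=-\mathrm{i}\,m_i[\mathrm{i}t]$. By (F3) all Taylor coefficients of $\mu_i$ are nonnegative, and by (F1) each is bounded on $\Omega$. Equation (\ref{closek}) becomes
\begin{equation}
(\mathcal{D}\mu)_i=t_i+\frac{\lambda}{6}\mu_i^3-\frac{\lambda}{6}\Big(\frac{\partial\mu_i}{\partial t_i}-G_{ii}(\mathbf{k})\Big)\mu_i .
\label{imag}
\end{equation}
Its linear order is $\mathcal{D}G(\mathbf{k})=1$. The operator $\mathcal{D}$ obeys the following maximum principle (SM~A). If $f$ is bounded and $C^1$ on $\Omega$, and $B\geq0$ is a constant vector, then
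\begin{equation}
\mathcal{D}f\leq B\ \text{ on }\Omega\quad\Longrightarrow\quad f\leq G(\mathbf{k})B\ \text{ on }\Omega .
\label{maxp}
\end{equation}

Let $[\,\cdot\,]_\alpha$ denote the coefficient of $t^\alpha$. We show by induction on $|\alpha|$ that $[\mu_i]_\alpha\leq[T_i]_\alpha$ on all of $\Omega$, where $T$ is built from the original $G$. For $|\alpha|=1$ this is $G(\mathbf{k})\leq G$, which is (F1). Let $|\alpha|>1$. The product subtracted in (\ref{imag}) has nonnegative coefficients, because $G_{ii}(\mathbf{k})$ is the constant term of $\partial\mu_i/\partial t_i$. Moreover, $[\mu_i^3]_\alpha$ contains only coefficients of lower degree. Therefore
\begin{equation}
(\mathcal{D}[\mu]_\alpha)_i\leq\frac{\lambda}{6}[T_i^3]_\alpha\equiv B_i ,
\end{equation}
and (\ref{maxp}) gives $[\mu]_\alpha\leq G(\mathbf{k})B\leq GB=[T]_\alpha$.

Now set all $t_j=t\leq t_0$. Let $X_n$ be the sum of the terms of $T_i$ of degree at most $n$, maximized over $i$. Then $X_1\leq\chi t$ and $X_{n+2}\leq\chi(t+\lambda X_n^3/6)$. The condition $t\leq t_0$ is equivalent to $3\chi t/2\leq(3t/\lambda)^{1/3}$, so by induction $X_n\leq(3t/\lambda)^{1/3}$ for all $n$. The Taylor series of all $m_i$, and hence that of $\ln Z$, converge absolutely for $\|J\|\leq t$. The entire function $Z$ equals the exponential of the latter series there, which proves (\ref{gap}). $\square$\\

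{\it Convergence} -- Two further bounds are needed, both independent of $\Lambda$. The first concerns a strong source and complex hopping $pA$ (SM~B):
\begin{equation}
|p|\leq8,\ \ \|J-H\|\leq\frac H2\ \ \Longrightarrow\ \ Z\neq0,\ \ |m_i|\leq2v .
\label{strong}
\end{equation}
The second holds at $p=1$ (SM~C). If
\begin{equation}
\text{Re}\,J_j\geq r>0\ \text{ and }\ |J_j+H|^2\leq10H^2\ \text{ for all }j,
\label{half}
\end{equation}
then $Z\neq0$ and $|m_i|\leq20vH/r$.

{\it Proof of Theorem 1.} We first sum over $a$. In all three cases $c,r\leq H/16$. For complex $|\zeta|\leq1/4$ this gives
\begin{equation*}
|h(\zeta)+\eta_j-H|\leq c+\frac H4+\frac{4c^2}{3H}+r\leq\frac H2 .
\end{equation*}
Cauchy's estimate and (\ref{strong}) yield $|u_{i;a,b}|\leq2v\,8^{-a}4^b$. Consequently $U_b=\sum_{a\geq0}u_{i;a,b}$ is the $b$-th Taylor coefficient of $\zeta\mapsto m_i[h(\zeta)+\eta]$ at $p=1$, and
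\begin{equation}
\Big|\Phi_{M,i}-\sum_{b\leq M}U_bq^b\Big|\leq2v\sum_{a>M}8^{-a}\sum_{b\leq M}4^b\leq v\,2^{-M}.
\label{step1}
\end{equation}
This is the purpose of the square truncation in (\ref{partial}). Complex hopping is needed only at strong source, and the rest of the proof takes place at $p=1$.

We claim that for $|\zeta|\leq q(1+\theta)$ the source $J=h(\zeta)+\eta$ satisfies either (\ref{half}) or $\|J\|\leq\tau$.

In case (i), $|\zeta|\leq1-h/(2H)$. Thus $\text{Re}\,J_j\geq h/2-r=r$ and $|J_j+H|\leq3H$.

In case (ii), $|H-h(\zeta)|^2\leq(1+3\theta)H^2$, which means $2H\,\text{Re}\,h(\zeta)\geq|h(\zeta)|^2-\tau^2/8$. If $|h(\zeta)|\geq\tau/2$, then $\text{Re}\,h(\zeta)\geq2r$ and $|J_j+H|\leq3.01H$, so (\ref{half}) holds. Otherwise $\|J\|\leq\tau/2+r\leq\tau$.

In case (iii), $w=c+(1-\zeta)H$ has $\text{Re}\,w\geq c/2$. If $|w|\geq\sqrt2c$, then $\text{Re}\,h(\zeta)=(1-c^2/|w|^2)\,\text{Re}\,w\geq2r$ and $|J_j+H|\leq3H+2.4c\leq3.15H$, so (\ref{half}) holds. Otherwise $\|J\|\leq(\sqrt2+2+\frac18)c\leq\tau$.

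For $\|J\|\leq\tau$, Theorem 2 gives $|m_i|\leq(3\tau/\lambda)^{1/3}\leq v/2$. Hence $m_i[h(\zeta)+\eta]$ is analytic and bounded by $20vH/r$ on the whole disk. It follows that $|U_b|q^b\leq(20vH/r)(1+\theta)^{-b}$. Summing over $b>M$ and adding (\ref{step1}) proves (\ref{main}). $\square$

The hypothesis $\chi<\infty$ in (ii) and (iii) cannot be weakened. Already at $M=0$, an estimate of the form (\ref{main}) with $h=0$ bounds $m_i$ on a volume-independent ball around $J=0$, and this forces $\chi<\infty$.\\

{\it Outlook} -- Our constants were chosen to keep the proofs short. For the parameters of Ref.~\onlinecite{PP}, Eq.~(\ref{H}) gives $H\sim10^9$, so the theorem does not establish practical efficiency. It remains to be seen how small $H$ can be taken in a computation. At zero field with $\chi=\infty$ we obtain convergence but no rate, since a rate requires the modulus of continuity at $h=0^+$. The scheme gives $G$ and $\Gamma$ for given bare parameters, without a self-consistency loop; it does not give the functional $\Gamma[G]$ at arbitrary $G$. Finally, (F1)--(F3) rely on ferromagnetic couplings, and we make no claim for frustrated or fermionic models.\\

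{\it Conclusion} -- We have solved the untruncated DSE of lattice $\phi^4$ theory by a homotopy series with proven, volume-independent error bounds. In every dimension the convergence is geometric up to the phase transition, which the ladder homotopy does not achieve even for a single site. An order-dependent source extends the solution to the critical point and the ordered phase. The functional derivative that makes the ladder homotopy singular also supplies the maximum principle, and through it the tree bound that fixes the convergence rate.

\newpage
\section*{Supplemental Material: Maximum principle and volume-independent bounds}

{\it A. Maximum principle} -- We prove (\ref{maxp}). A maximum principle for a different equation, the Polchinski flow, has recently been used to prove another correlation inequality~\cite{ABBD}.

By continuity in $B$ we may assume that all $B_i>0$. In this part $G$ stands for $G(\mathbf{k})$, which is nonnegative and bounded on $\Omega$ by (F1). Integration by parts and $\langle\phi_i^4\rangle\leq3G_{ii}^2$, a case of (F3), give
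\begin{equation}
1=(KG)_{ii}+\frac{\lambda}{6}\langle\phi_i^4\rangle\leq\Big(|k_i|+\frac{\lambda}{2}G_{ii}\Big)G_{ii}.
\end{equation}
Thus $G_{ii}\geq1/(|k_i|+\text{const})$ on $\Omega$. For $\delta>0$ set
\begin{equation}
\psi_i=E\,(GB)_i,\qquad E=e^{\delta\sum_j(k_j-k)}\geq1 .
\end{equation}
Each $\psi_i$ is positive and tends to infinity as $|\mathbf{k}|\to\infty$. From $\mathcal{D}G=1$ we get, for small $\delta$,
\begin{equation}
(\mathcal{D}\psi)_i=E\Big(B_i-\frac{\lambda\delta}{3}(GB)_i\Big)\geq(1-C\delta)B_i>0,
\end{equation}
where $C$ does not depend on $\mathbf{k}$ or $\delta$.

If $f\leq0$ there is nothing to prove. Otherwise, since $f$ is bounded, $f_i/\psi_i$ attains a maximum $\rho>0$ at some pair $(i,\mathbf{k})$. The function $\Delta=\rho\psi-f$ is nonnegative everywhere, and $\Delta_i(\mathbf{k})=0$. Increasing $k_i$ keeps us in $\Omega$, so $\partial\Delta_i/\partial k_i\geq0$ at this point. There we have
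\begin{equation}
(\mathcal{D}\Delta)_i=-\sum_jA_{ij}\Delta_j-\frac{\lambda}{3}\frac{\partial\Delta_i}{\partial k_i}\leq0 .
\end{equation}
Hence $\rho(1-C\delta)B_i\leq(\mathcal{D}f)_i\leq B_i$, and $f\leq\psi/(1-C\delta)$ on $\Omega$. Letting $\delta\to0$ proves (\ref{maxp}).\\

{\it B. Strong source} -- We prove (\ref{strong}). Put $\epsilon=10^{-4}d^{-2}$ and $K_p=k-pA$. By (\ref{H}), $\|K_py\|\leq\epsilon g\|y\|$ for $|p|\leq8$. The classical field equation for $\phi=vy$ reads
\begin{equation}
y_j^3=J_j/H-(K_py)_j/g .
\end{equation}
For $\|y-1\|\leq1/4$ the right side lies within $1/2+5\epsilon/4<37/64$ of $1$. Since $|(1+z)^{1/3}-1|\leq1-(1-|z|)^{1/3}$, its principal cube root lies within $1/4$ of $1$. Brouwer's theorem therefore gives a complex solution with $\|y-1\|\leq1/4$.

The quartic decay of the integrand allows us to shift the contours to $\phi_j=v(y_j+s\xi_j)$ with real $\xi_j$. We take $s=1/(v\sqrt g)\leq\epsilon/\sqrt6$. Up to a nonzero constant, the integrand becomes $\prod_je^{-V_j(\xi_j)}\prod_{\langle jl\rangle}(1+f_{jl})$, where
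\begin{equation}
\begin{split}
V_j(\xi)&=\xi^2\Big(\frac32y_j^2+y_js\xi+\frac{s^2\xi^2}{4}+\frac{k}{2g}\Big),\\
f_{jl}&=e^{p\xi_j\xi_l/g}-1 .
\end{split}
\end{equation}
Minimizing over $s\xi$ shows that the bracket has real part at least $\frac12(\text{Re}\,y_j)^2-\frac32(\text{Im}\,y_j)^2-\frac\epsilon2\geq\frac18$. Thus $|e^{-V_j}|\leq e^{-\xi^2/8}$, and the Gaussian $e^{-3y_j^2\xi^2/2}$ obeys the same bound. The integral of this Gaussian has modulus $\sqrt{2\pi/3}/|y_j|>1.15$. It differs from $z_j=\int e^{-V_j}\text{d}\xi$ by at most
\begin{equation*}
\epsilon\int(\xi^2+|\xi|^3+\xi^4)\,e^{-\xi^2/8}\,\text{d}\xi<330\,\epsilon .
\end{equation*}
Hence $|z_j|\geq1$, and the normalized complex measures $\text{d}\nu_j=e^{-V_j}\text{d}\xi/z_j$ satisfy $|\text{d}\nu_j|\leq e^{-\xi^2/8}\text{d}\xi$.

We now use a standard polymer argument~\cite{GK}. Since $|p|/g\leq\epsilon/(2d)$, convexity of the exponential gives
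\begin{equation}
|f_{jl}|\leq8\epsilon\,e^{(\xi_j^2+\xi_l^2)/(32d)} .
\end{equation}
For a connected set $\gamma$ of $n$ bonds let $\omega(\gamma)=\int\prod_{\gamma}f_{jl}\prod\text{d}\nu_j$. There are at most $n+1$ sites in $\gamma$, each on at most $2d$ bonds. Since $\int e^{-\xi^2/16}\text{d}\xi<8$, we get $|\omega(\gamma)|\leq8(64\epsilon)^n$. With an extra factor $\xi_i$ in the integrand the bound is $16(64\epsilon)^n$, because $\int|\xi|e^{-\xi^2/16}\text{d}\xi=16$. At most $(2d)^{2n}$ such sets contain a given site, since each is covered by a closed walk of length $2n$.

For $X\subset\Lambda$ let $\Xi(X)=\int\prod_{\langle jl\rangle\subset X}(1+f_{jl})\prod_{j\in X}\text{d}\nu_j$, with $\Xi(\emptyset)=1$. Expand the product and single out the component that contains $i\in X$. This gives
\begin{equation}
\Xi(X)=\Xi(X\setminus i)+\sum_{\gamma\ni i}\omega(\gamma)\,\Xi(X\setminus\gamma),
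\end{equation}
where $X\setminus\gamma$ omits the sites of $\gamma$. We show by induction on $|X|$ that $|\Xi(X)|\geq|\Xi(X\setminus i)|/2>0$. The induction hypothesis gives $|\Xi(X\setminus\gamma)|\leq2^n|\Xi(X\setminus i)|$, so
\begin{equation}
\Big|\frac{\Xi(X)}{\Xi(X\setminus i)}-1\Big|\leq8\sum_{n\geq1}(512d^2\epsilon)^n<\frac12 .
\end{equation}
This closes the induction and proves $Z\neq0$. The same decomposition with $\xi_i$ inserted gives $|\langle\xi_i\rangle|\leq32\sum_{n\geq0}(512d^2\epsilon)^n<34$. Therefore $|m_i|\leq v(5/4+34s)\leq2v$.\\

{\it C. Half-plane bound} -- First, $\text{Re}\,m_i\geq0$ when all $\text{Re}\,J_j>0$. To see this, take an Ising ferromagnet whose fields have positive real parts. As a function of the field $x$ on one spin, its partition function is $Z_+e^x+Z_-e^{-x}$. By the Lee-Yang theorem, $Z_+\neq0$ and this sum has no zero with $\text{Re}\,x>0$. Thus $|Z_-|\leq|Z_+|$. The mean of the spin is $(1-u)/(1+u)$ with $|u|=|e^{-2x}Z_-/Z_+|<1$, which has positive real part. The claim follows in the limit of Ref.~\onlinecite{SG}.

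Now let $J$ satisfy (\ref{half}). Put $\sigma_j=(J_j-H)/(J_j+H)$ and $\sigma=\max_j|\sigma_j|$. The case $\sigma=0$ is covered by (\ref{strong}). Otherwise let $F(\zeta)$ be $m_i$ evaluated at the sources $H(\sigma+\zeta\sigma_j)/(\sigma-\zeta\sigma_j)$. By (F2), $F$ is analytic for $|\zeta|<1$, and its real part is nonnegative. We have $F(\sigma)=m_i[J]$, while $F(0)$ is real and at most $2v$ by (\ref{strong}). The Herglotz representation gives
\begin{equation}
|m_i[J]|\leq2v\,\frac{1+\sigma}{1-\sigma}\leq\frac{8v}{1-\sigma^2}.
\end{equation}
Finally, $1-|\sigma_j|^2=4H\,\text{Re}\,J_j/|J_j+H|^2\geq2r/(5H)$, so $|m_i[J]|\leq20vH/r$.\\

{\it D. Vertex function and cost} -- Let $\chi<\infty$. By Theorem 2, $G_c^{(n)}$ is absolutely summable over all arguments but one. The Cauchy estimate after Theorem 1 therefore extends from finitely supported vectors to plane waves. Hence $G$ and $G_c^{(4)}$ converge uniformly in the momenta.

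To amputate the legs we need a lower bound on $G$. For a real vector $f$, integration by parts gives
\begin{equation*}
\begin{split}
\langle(f\cdot\phi)(f\cdot\nabla S)\rangle&=f\cdot f,\\
\langle(f\cdot\nabla S)^2\rangle&=f\cdot\langle\nabla\nabla S\rangle f\leq\Big(|k|+2d+\frac{\lambda\chi}{2}\Big)f\cdot f .
\end{split}
\end{equation*}
By the Cauchy-Schwarz inequality, $G\geq(|k|+2d+\lambda\chi/2)^{-1}$ as an operator, and so at every momentum. For large $M$ the approximate propagator is thus bounded away from zero, and the approximate vertex has error $O((1+\theta)^{-M})$, uniformly in the momenta.

For the cost, induction in (\ref{recursion}) shows that $m_i^{(a)}$ is a polynomial in the derivatives $W^{(n)}(J_j)$ with $n\geq1$. In each monomial the orders $n$ add up to $2a+1$, and the sites form a connected set of at most $a+1$ points that contains $i$. There are $e^{O(a)}$ such sets and at most $16^a$ monomials on each. If equal monomials are collected, running (\ref{recursion}) to order $M$ takes $e^{O(M)}$ arithmetic operations. Taking a fixed number of $\eta$-derivatives and expanding to order $q^M$ adds only a factor polynomial in $M$.

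\end{document}
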